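\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\load}{\mathsf{load}}

\title{Fully Dynamic Closest Pair Queries in\\ Rectangles, Disks, and Convex Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of at most $n$ points in the plane that undergoes insertions and deletions. We show how to maintain $S$ so that the exact closest pair inside a query range can be reported. If the coordinates are integers with $\log^{O(1)}n$ bits, then the size is near-linear, and updates and queries take polylogarithmic amortized time, for axes-parallel rectangles, halfplanes, and disks. The same holds for vertical slabs in any constant dimension. For arbitrary convex ranges of constant complexity, updates take $O(n^\eps)$ and queries take $O(n^{1/2+\eps})$ amortized time. The earlier data structures for these problems are all static.

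For real points of spread $\Phi$ and any $1\le h\le n$, we obtain query time $\Ot(h)$ and update time $\Ot(\min\{n/h,\log\Phi\})$ for rectangles, halfplanes, and disks. A reduction from $(\min,+)$-matrix multiplication explains why the spread appears in this bound, and why we stop at dimension two.
\end{abstract}

\section{Introduction}

Let $S$ be a set of points in $\R^d$, where $d\ge2$ is a constant. For a range $R\subseteq\R^d$, let $\delta(R)$ be the smallest Euclidean distance between two points of $R\cap S$, with $\delta(R)=\infty$ if there are fewer than two such points. A \emph{range closest pair query} asks for a pair that attains $\delta(R)$. The basic example of a range is a \emph{vertical slab} $\{x\in\R^d: a\le x_1\le b\}$.

We study these queries when $S$ changes. An \emph{update} inserts or deletes one point. The set is initially empty and never has more than $n$ points. We say that the \emph{spread} is at most $\Phi\ge2$ if all points that are ever inserted come from a set in which the ratio of the largest to the smallest distance is at most $\Phi$. The data structure need not know $\Phi$, and $\Phi=\infty$ is allowed. A data structure has \emph{update time} $U$ and \emph{query time} $Q$ if it processes any online sequence of $a$ updates and $b$ queries in $O((n+a)U+bQ)$ time. Thus, both bounds are amortized, and a query may modify the data structure. The notation $\Ot$ hides factors that are polylogarithmic in $n$; these do not depend on $\Phi$.

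Biniaz \emph{et al.}~\cite{biniaz} determined how many different answers vertical slab queries can have, and obtained a data structure by storing a subset of these answers. Such a list is hard to maintain, because one point can take part in a linear number of answers (see Section~\ref{seclower}). Our main result is that the queries can be supported nevertheless, for slabs and for far more general ranges.

\begin{thm}\label{thm-main}
Let $1\le h\le n$ and $G=\min\{n/h,\log\Phi\}$. There are data structures for range closest pair queries with the following bounds.
\begin{enumerate}
\item For axes-parallel rectangles in $\R^2$, and for vertical slabs in $\R^d$: size $\Ot(nG)$, update time $\Ot(G)$, and query time $\Ot(h)$.
\item For disks and halfplanes in $\R^2$: the same bounds, in expectation.
\item For compact convex sets of constant description complexity in $\R^2$, if $h\ge\sqrt n$ and $\eps>0$ is a constant: size $O(n^{1+\eps}G)$, update time $O(n^\eps G)$, and query time $O(n^\eps h)$.
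\end{enumerate}
The answers are always exact.
\end{thm}

The third part covers, for example, triangles, ellipses, and rectangles of any orientation. Taking $h=1$ and $h=\sqrt n$, respectively, gives the following.

\begin{cor}\label{cor-main}
If the coordinates are integers with $\log^{O(1)}n$ bits, then the ranges in the first two parts admit size $\Ot(n)$ and update and query time $\Ot(1)$. Convex ranges admit size $O(n^{1+\eps})$, update time $O(n^\eps)$, and query time $O(n^{1/2+\eps})$.
\end{cor}

Up to the hidden factors, these are the bounds known for just deciding whether a rectangle, a disk, or a triangle contains a point of a dynamic set.

The closest pair of the entire set can be maintained in $O(\log n)$ time, whatever the spread and the (constant) dimension~\cite{besp}. Our second result indicates that range queries behave differently in both respects.

\begin{thm}\label{thm-lower}
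Let $N$, $k$, and $W$ be positive integers and let $n=N(k+1)$. Suppose that there is a data structure with update time $U$ and query time $Q$ for one of the following cases:
\begin{enumerate}
\item slabs, rectangles, halfplanes, or disks in $\R^2$, with spread $4^k(nW)^{O(1)}$;
\item halfspaces or axes-parallel boxes in $\R^3$, with spread $(nW)^{O(1)}$.
\end{enumerate}
Then the $(\min,+)$-products of an $N\times k$ matrix with $\nu$ vectors of length $N$ that arrive online, all with entries in $\{0,\ldots,W\}$, can be computed in $O(NkU+\nu(NU+kQ))$ time.
\end{thm}

Consequently, polylogarithmic bounds for unrestricted spread, or for boxes or halfspaces in $\R^3$, would give an $\Ot(\nu^2)$-time algorithm for the $(\min,+)$-product of two $\nu\times\nu$ matrices. Also, the exponents in the first two parts of Theorem~\ref{thm-main} are optimal among combinatorial data structures, unless Boolean matrices can be multiplied combinatorially in truly subcubic time. These statements are conditional; we make them precise in Section~\ref{seclower}.

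\subsection{Motivation and related work}

Range closest pair queries were introduced by Shan \emph{et al.}~\cite{shan}. They are not decomposable: the answer for $S_1\cup S_2$ cannot be obtained from the answers for $S_1$ and $S_2$. For this reason, the general dynamization method of Bentley and Saxe~\cite{bs} does not apply. We are not aware of an earlier data structure for the problem that supports insertions and deletions with nontrivial bounds.

For static sets in the plane, Xue \emph{et al.}~\cite{xue} answer queries in $O(\log n)$ time for quadrants and halfplanes using $O(n)$ space, and for slabs using $O(n\log n)$ space. For rectangles, they use $O(\log^2n)$ time and $O(n\log^2n)$ space. Chan and Pratt~\cite{cp} consider time windows, which include vertical slabs in any constant dimension. Biniaz \emph{et al.}~\cite{biniaz} reduce the space for slabs to $O(n)$, with query time $O(n^{1/2+\eps})$. With near-linear space, Chan \emph{et al.}~\cite{crx} obtain query times $\Ot(n^{2/3})$ for disks and $\Ot(n^{7/8})$ for triangles. These results hold for any spread and have worst-case query bounds, so Theorem~\ref{thm-main} does not subsume them.

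Our data structures do not try to know the possible answers in advance. At each distance scale, we group the points into small cells. A cell keeps a \emph{cache} of points that earlier queries have found in it, and we store pairs only among cached points. The other points in a query range are found by ordinary range reporting. If there are few of them, we handle them one at a time. If there are many, we move them into the caches. The main work is to show that the second case is rare.

Several ingredients are borrowed. Combining stored pairs with a few exceptional points, by means of a packing argument, is the approach of~\cite{crx,biniaz}. Pairing points that are near each other in a sorted order is used in~\cite{cp,xue}. Emptying a full cache is the flush-when-full rule from paging~\cite{kmrs}. Paying for an expensive query by remembering it is in the spirit of Larsen and Williams~\cite{lw}. The reduction in Theorem~\ref{thm-lower} follows the pattern of Henzinger \emph{et al.}~\cite{hkns}.

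\subparagraph{Organization.}
Section~\ref{secupper} bounds the number of cache misses for disks. Section~\ref{seclower} proves Theorem~\ref{thm-lower}; the later sections do not depend on it. Section~\ref{secds} proves Theorem~\ref{thm-main}, and Section~\ref{secfuture} lists some open problems.

\subparagraph{Notation and Terminology.}
We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm. The \emph{length} of a pair is the distance between its points. Logarithms are binary, ranges are closed, and $n\ge5$. We work on a real RAM, without the floor function, in which algebraic predicates of constant complexity take constant time. We make the customary general position assumptions; in particular, no inserted point lies on the boundary of a query range.

\section{Upper bounds on the number of cache misses}\label{secupper}

Suppose that we have $N$ small clusters and $t$ disks, and that each disk contains at most one point of each cluster. The trivial bound on the number of points in the union of the disks is $Nt$. The true bound is linear. The proof uses the star-shapedness of additively weighted Voronoi regions~\cite{sharir}.

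\begin{lem}\label{lem-planar}
Let $\Delta_1,\ldots,\Delta_N$ be disks of diameter $r$ whose pairwise distances exceed $r$, and let $P_c\subseteq\Delta_c$ be finite sets. Let $D_1,\ldots,D_t$ be disks, each containing at most one point of each $P_c$. Then $D_1\cup\cdots\cup D_t$ contains at most $2(N+t)$ points of $P_1\cup\cdots\cup P_N$.
\end{lem}

\begin{proof}
A set $P_c$ of size at most one contributes at most one point, so we may assume that $|P_c|\ge2$ for all $c$. Let $D_i$ have center $o_i$ and radius $R_i$, and define $\varphi_i(x)=\|x-o_i\|-R_i$. Let $i(x)$ be the smallest index that minimizes $\varphi_i(x)$. Every covered point $p$ lies in $D_{i(p)}$. We call the segment $o_{i(p)}p$ a \emph{spoke} of this disk, and we count the spokes.

Let $y$ be a point on the spoke $o_ip$. For every $j$,
\[
\varphi_j(y)\ge\varphi_j(p)-\|p-y\|\ge\varphi_i(p)-\|p-y\|=\varphi_i(y),
\]
and the second inequality is strict if $j<i$. Hence $i(y)=i$. Thus, spokes of different disks are disjoint.

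We claim that a spoke $o_ip$ with $p\in P_c$ avoids $\Delta_{c'}$ for all $c'\ne c$. Suppose that it contains a point $y\in\Delta_{c'}$. Since $|P_{c'}|\ge2$, some point of $P_{c'}$ is outside $D_i$, and so $\|y-o_i\|>R_i-r$. Then $\|p-y\|=\|p-o_i\|-\|y-o_i\|<r$, contradicting the distance between $\Delta_c$ and $\Delta_{c'}$.

The spokes of one disk end in different sets $P_c$. By the claim, none of them contains the endpoint of another, so they meet only at the center. The claim also shows that a disk whose center lies in some $\Delta_c$ has at most one spoke. Discard these disks, say $t_1$ of them. Stop each remaining spoke where it first meets its disk $\Delta_c$, and contract each $\Delta_c$ to a point. This gives a simple bipartite plane graph with $N+t-t_1$ vertices, which has at most $2(N+t-t_1)$ edges.
\end{proof}

We now let the clusters change. Consider at most $2n$ \emph{cells}. Cell $c$ has a fixed disk $\Delta_c$ of diameter $r$ and one of $\chi$ colors, such that disks of the same color are more than $r$ apart. It also has a set $P_c\subseteq\Delta_c$, and a \emph{cache}, which is a subset of $P_c$ of size at most $B$. All these sets are initially empty. There are two kinds of steps.

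\begin{itemize}
\item An \emph{update} inserts an uncached point into some $P_c$, or deletes a point from $P_c$ and from its cache.
\item A \emph{load} is given by a disk $D$ that contains at most one point of each $P_c$, and at least $L$ uncached points in total. Each uncached point in $D$ is a \emph{miss} and is added to the cache of its cell. If that cache is full, it is emptied first; we call this a \emph{flush}.
\end{itemize}

\begin{thm}\label{thm-cache}
Let $\lambda=2\lceil\log n\rceil+1$, $B=16\lambda$, and $L\ge8\chi\lambda$. Any sequence of steps with at most $2n$ updates has at most $32\lambda n$ misses and, therefore, at most $32\lambda n/L$ loads.
\end{thm}

\begin{proof}
Consider the first $t\le n^2$ loads, numbered $1,\ldots,t$, and let $M$ be the number of their misses. Then $t\le M/L$. A flush evicts $B$ points, each of which entered by a miss, so there are at most $M/B$ flushes.

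For each cell, cut $\{1,\ldots,t\}$ into intervals, called \emph{stints}: a new stint starts after each update of the cell, and at each load that flushes its cache. The total number $Y$ of stints is at most $4n+M/B$. During a stint of $c$, the set $P_c$ does not change, and no point of $P_c$ is missed twice.

Split each stint into at most $2\lambda$ dyadic intervals, that is, intervals of the form $\{j2^s+1,\ldots,(j+1)2^s\}$. Fix a dyadic interval $I\subseteq\{1,\ldots,t\}$ and a color. Let $N$ be the number of cells of this color for which $I$ is one of the pieces. Each of the $|I|$ disks loaded during $I$ contains at most one point of each of these cells. By Lemma~\ref{lem-planar}, these cells have at most $2(N+|I|)$ misses during $I$.

We sum over all $I$ and all colors. The numbers $N$ add up to at most $2\lambda Y$, and the dyadic intervals have total length at most $\lambda t$. Thus,
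\[
M\le4\lambda Y+2\chi\lambda t\le16\lambda n+\frac{4\lambda M}{B}+\frac{2\chi\lambda M}{L}\le16\lambda n+\frac M2 ,
\]
and $M\le32\lambda n$. This gives $t\le4n<n^2$. Hence the sequence cannot have $n^2$ loads, and we may take $t$ to be the number of all loads.
\end{proof}

\section{Lower bounds on the update and query times}\label{seclower}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $(w_{ij})$ be the matrix. Given a vector $v$, we must compute $\min_i(v_i+w_{ij})$ for $j=1,\ldots,k$. We insert one point $a_{ij}$ for each entry of the matrix. For each vector, we insert points $s_1,\ldots,s_N$, ask one query for each $j$, and delete these points again. This gives the stated running time. It remains to place the points.

\paragraph{The planar case:}
Let $\Lambda$ be the smallest power of two that is at least $4(W+k)$. Let $\ell_j=4^{k-j}\Lambda$ and $H=4\ell_1$. We define
\[
a_{ij}=(j,\ iH+\ell_j+w_{ij}),\qquad s_i=(0,\ iH-v_i).
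\]
These are integer points, and their spread is $O(4^kN(W+k))$. The $j$-th query is the halfplane $x\le j+1/2$. A slab, a rectangle, or a huge disk can cut off the same points.

The pair $\{s_i,a_{ij}\}$ has squared length $j^2+(\ell_j+v_i+w_{ij})^2$, so its length is at most $\ell_j+2W+k\le\frac32\ell_j$. In any other pair in the range whose points have the same index $i$, the second coordinates differ by at least $3\ell_j-W>2\ell_j$. For points with different indices $i$, they differ by at least $H-\ell_1-2W>2\ell_j$. Hence the closest pair is $\{s_i,a_{ij}\}$, for an index $i$ that minimizes $v_i+w_{ij}$.

\paragraph{The three-dimensional case:}
Let $H=3k^2+4W+1$. For halfspaces, we define
\[
a_{ij}=(j,\ j^2,\ iH+w_{ij}),\qquad s_i=(0,\ -k^2,\ iH-v_i),
\]
and the $j$-th query is $y\le2jx-j^2+1/2$. For boxes, we define
\[
a_{ij}=(j,\ -j,\ iH+w_{ij}),\qquad s_i=(0,\ -k,\ iH-v_i),
\]
and the $j$-th query is $x\le j+1/2$, $y\le-j+1/2$. In both cases, the range contains exactly the points $s_i$ and $a_{ij}$ with $1\le i\le N$. The pair $\{s_i,a_{ij}\}$ has length at most $3k^2+2W$, whereas all other pairs have length at least $H-2W$. The first two coordinates of $a_{ij}-s_i$ do not depend on $i$, and the third is $v_i+w_{ij}$. Again, the closest pair gives the minimum.
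\end{proof}

In the planar case the coordinates are long, but each is a sum of $O(\log(nW))$ signed powers of two. For polynomially bounded $W$, a word RAM finds the sign of a fixed polynomial in such numbers in polylogarithmic time. The following consequences therefore hold on the word RAM, for every data structure that inspects its input through such sign tests.

First, take $N=k=\nu$. We obtain the $(\min,+)$-product of two $\nu\times\nu$ matrices in $\Ot(\nu^2(U+Q))$ time. A truly subcubic algorithm for this product was found only recently~\cite{avw}, and no nearly quadratic one is known.

Second, let $\log\Phi=n^\beta$ and $Q=\Ot(n^q)$, for constants $\beta>0$ and $0\le q<1$. Theorem~\ref{thm-main} gives update time $\Ot(n^\mu)$, where $\mu=\min\{\beta,1-q\}$. Suppose that $U=O(n^{\mu-\eps})$ were possible for some $0<\eps<\mu$. Take $k=\Theta(n^{\mu-\eps/2})$, $N=\Theta(n/k)$, and $W=1$. To multiply two Boolean $n\times n$ matrices, cut one of them into $N\times k$ blocks, and apply Theorem~\ref{thm-lower} to each block with $\nu=n$. The total time is
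\[
\Ot\left(n^2U+n^3(U/k+Q/N)\right)=\Ot(n^{3-\eps/2}).
\]
It is conjectured that no combinatorial algorithm achieves this, where ``combinatorial'' has its usual informal meaning of avoiding algebraic fast matrix multiplication~\cite{aw}. We do not claim optimality among data structures that use algebraic methods.

\section{The Data Structure}\label{secds}

We start with the known tools. The data structures in the next lemma have size $\Ot(m)$ in the first two parts, and $O(m^{1+\eps})$ in the third.

\begin{lem}\label{lem-tools}
A dynamic set of at most $m$ objects can be maintained with the following amortized bounds.
\begin{enumerate}
\item For weighted points in any constant dimension, we can find the lightest point in an axes-parallel box, report up to $k$ points in such a box, and find an $L_\infty$-nearest neighbor, in $\Ot(1)$ time per update, query, and reported point~\cite{wl,ks}.
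\item For points in $\R^2$, we can report up to $k\ge1$ points in a disk in $\Ot(k)$ time, with $\Ot(1)$ update time~\cite{chan}.
\item For weighted pairs $(p,q)$ of points in $\R^2$, and query sets $A,A'$ that are semialgebraic of constant complexity, we can find the lightest pair in $A\times A'$, or report up to $k$ such pairs, in $O(m^\eps(\sqrt m+k))$ time, with $O(m^\eps)$ update time~\cite{am,mat}.
\end{enumerate}
\end{lem}

For the second part, one repeatedly finds and deletes the nearest neighbor of the center, and afterwards reinserts the deleted points. The third part is a two-level partition tree, made dynamic by the logarithmic method~\cite{bs}.

\begin{lem}\label{lem-segments}
Consider a dynamic set of segments in $\R^2$, with at most $m$ insertions in total, whose members are pairwise disjoint at any time. Using $\Ot(m)$ expected space and $\Ot(1)$ expected amortized time per operation, we can find the shortest segment that is contained in a query disk.
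\end{lem}

\begin{proof}
Kaplan \emph{et al.}~\cite[Theorem~8.3]{kmrss} maintain the lower envelope of a set of totally defined continuous bivariate functions of constant description complexity, provided that the envelope of every subset has linear complexity. The expected size is near-linear, and updates and evaluations of the envelope take polylogarithmic expected amortized time.

For a segment $pq$, let $f_{pq}(x)=\max\{\|x-p\|^2,\|x-q\|^2\}$. The segment lies in the disk with center $o$ and radius $\rho$ if and only if $f_{pq}(o)\le\rho^2$. For pairwise disjoint segments, the lower envelope of these functions projects to their Hausdorff Voronoi diagram, which has linear complexity~\cite{egs}.

First assume that there are only deletions. Store the segments at the leaves of a balanced tree, in order of length, and maintain at each node the envelope for the surviving segments below it. A query walks down from the root, going left whenever the left subtree has a segment in the disk. Insertions are handled by the logarithmic method~\cite{bs}. Each of its deletion-only structures is built on segments that are present simultaneously, and hence disjoint.
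\end{proof}

\subsection{Reduction to a single scale}

\paragraph{Periods:}
After every $n$ updates, we start afresh and reinsert the current points. A \emph{period} thus has at most $2n$ updates. Let $V=\{p_1,p_2,\ldots\}$ be the distinct points that have been inserted so far in the period, in order of first appearance. Deleted points remain in $V$, and $|V|\le2n$.

\paragraph{Cells and blocks:}
Fix a real number $r>0$, called a \emph{scale}. We go through $V$ in order. If $p_i$ has $L_\infty$-distance at most $r/(2d)$ from an existing \emph{center}, we assign it permanently to one such center. Otherwise, $p_i$ becomes a center and is assigned to itself. The \emph{cell} of a center $z$ consists of the points of $S$ assigned to $z$. Let $\Box_z$ be the axes-parallel cube of side $9r$ centered at $z$. The \emph{block} of $z$ is $S\cap\Box_z$. We use the following facts.

\begin{itemize}
\item The cell of $z$ lies in the ball of diameter $r$ around $z$. Hence every pair of length at most $4r$ lies in some block.
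\item A cube of side $O(r)$ contains $O(1)$ centers. Hence each point lies in $O(1)$ blocks, and by Lemma~\ref{lem-tools}, cells and blocks can be maintained in $\Ot(n)$ time per period.
\item There is a constant $K$ such that any $K+1$ points of a block include a pair of length at most $r$. To see this, partition $\Box_z$ into $K$ cubes of diameter at most $r$.
\end{itemize}

\paragraph{Scale structures:}
Let $L=\lceil Ch\log n\rceil$ for a sufficiently large constant $C$. A \emph{scale structure} for $r$ supports updates and the following three operations.

\begin{itemize}
\item $\test(R)$ may answer \emph{busy}. If it does not, then it returns a pair of $R\cap S$ of length at most $4r$ if there is one, and answers \emph{none} otherwise. If $\delta(R)>r$, a returned pair must be a closest pair of $R\cap S$.
\item $\lst(R,Z)$ may be called after $\test(R)$ has answered \emph{none}. Given a set $Z$ of $O(h)$ centers, it returns the points of their blocks that lie in $R$. There are at most $K$ of these per block.
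\item $\load(R)$ may be called if $\delta(R)>r$ and $\test(R)$ has answered \emph{busy}. It returns nothing.
\end{itemize}

We require that the size is $\Ot(n)$, that only $\Ot(n/L)$ loads are possible in one period, and that the total time in one period is $\Ot(n)$ plus $\Ot(L)$ for each call to $\test$ or $\lst$. Observe that a load has a precondition, $\delta(R)>r$, which the query algorithm must establish before it knows the answer.

\begin{lem}\label{lem-wrapper}
If scale structures exist for a family of ranges, then there is a data structure for this family with size $\Ot(nG)$, update time $\Ot(G)$, and query time $\Ot(h)$. The same holds if $\Ot$ hides factors $n^{\eps}$ throughout.
\end{lem}

\begin{proof}
For $i\ge2$, let the \emph{parent} of $p_i$ be its $L_\infty$-nearest neighbor among $p_1,\ldots,p_{i-1}$, and let $\rho(p_i)>0$ be the $L_\infty$-distance to it. Let $\rho(p_1)=\infty$. When $p_i$ first appears, where $i\ge2$, we create the \emph{events} $2^j\rho(p_i)$ for $-3\le j\le\lceil\log(2dn)\rceil$. All events are kept in a search tree. There are $O(n\log n)$ of them in a period.

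\paragraph{Choosing the scales:}
We maintain scales $r_1<\cdots<r_g$, each with a scale structure, and we set $r_0=0$ and $r_{g+1}=\infty$. Initially, $g=0$. The open interval $(r',r)$ between two consecutive values is a \emph{gap}. It is \emph{long} if $r>4r'$. We keep the invariant that a long gap contains at most $h$ events, counted with multiplicity; we may assume that $h$ is an integer.

Events are added one at a time. When a long gap $(r',r)$ has $h+1$ events, let $e$ be their median. We add the scale
\[
s=\min\{\max\{e,2r'\},\,r/2\}
\]
and build its scale structure from $V$ and $S$. If $s=e$, then both new gaps have at most $(h+1)/2$ events. If $s\ne e$, then the new gap containing $e$ is not long, and the other one has at most $(h+1)/2$ events. Thus, a gap receives at least $(h+1)/2$ new events before it is split, and $g=O((n/h)\log n)$.

Consecutive scales differ by a factor of at least two, and each scale is within a factor of two of an event. Since the ratio of any two events is $O(n\Phi)$, we also have $g=O(\log(n\Phi))$. Hence $g=\Ot(G)$.

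\paragraph{Searching a long gap:}
Let $(r',r)$ be a long gap, and suppose that $\test(R)$ has answered \emph{none} at scale $r'$, or that $r'=0$. Then $\delta(R)>4r'$. We show how to find, in $\Ot(h)$ time, a subset $X$ of $R\cap S$ of size $O(h)$ that contains a closest pair of $R\cap S$ whenever $\delta(R)$ is finite and at most $4r$.

Call a point of $V$ \emph{marked} if one of its events is in the gap. Let $\tau=r'/(2dn)$. Every point $p\ne p_1$ with $\tau<\rho(p)\le6r$ is marked. Indeed, its events form a geometric progression with ratio two that starts below $r$ and ends above $r'$, and $r>4r'$.

Let $Y$ consist of $p_1$, the marked points, and, if $r<\infty$, the centers at scale $r$ that are within $L_\infty$-distance $6r$ of a marked point. Then $|Y|=O(h)$. If $r'=0$, we take $X=Y\cap R\cap S$. Otherwise, let $Z$ be the set of centers at scale $r'$ to which the points of $Y$ are assigned, and let $X$ be the result of $\lst(R,Z)$ at scale $r'$. In both cases, $X$ contains every point of $R\cap S$ within distance $r'$ of $Y$.

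Let $\{p,q\}$ be a closest pair of $R\cap S$, of length at most $4r$. Starting at $p$, follow parents until we are at a point $p^*$ with $\rho(p^*)>\tau$; possibly $p^*=p$. Define $q^*$ in the same way. Each walk has fewer than $2n$ steps, so $\|p-p^*\|\le r'$ and $\|q-q^*\|\le r'$. Since $\|p-q\|>4r'$, we have $p^*\ne q^*$. Also, $\|p^*-q^*\|\le6r$.

Assume that $p^*$ appeared before $q^*$. Then $\tau<\rho(q^*)\le6r$, so $q^*$ is marked. If $p^*\ne p_1$ and $p^*$ is not marked, then $\rho(p^*)>6r$. In that case, $p^*$ is a center at scale $r$, and it is within distance $6r$ of $q^*$. Thus, $p^*,q^*\in Y$ and $p,q\in X$.

\paragraph{The query algorithm:}
Given $R$, we repeat the following \emph{round}.
\begin{enumerate}
\item By binary search, find a gap $(r',r)$ such that $\test(R)$ answers \emph{none} at $r'$ but not at $r$. Here, $r_0$ counts as answering \emph{none}, and $r_{g+1}$ does not. Such a gap is found even if the answers are not monotone.
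\item If the gap is long, compute $X$ and its closest pair. If $r=\infty$, or if this pair has length at most $4r$, return the result.
\item If $\test(R)$ returned a pair at scale $r$, return this pair. Otherwise, it answered \emph{busy}, and we call $\load(R)$ at scale $r$.
\end{enumerate}
An answer given in Step~2 is correct by the property of $X$. If we reach Step~3, then $\delta(R)>r$: for a long gap, we have $\delta(R)>4r$, and otherwise $\delta(R)>4r'\ge r$. Hence a pair returned in Step~3 is a closest pair, and a load is permitted.

\paragraph{The running time:}
A round takes $\Ot(L)=\Ot(h)$ time, not counting its load. Every round of a query, except the last, ends with a load. A period has $\Ot(gn/L)$ loads, so every query terminates, and these rounds take $\Ot(gn)$ time in total. Building and updating the scale structures, including all loads, also takes $\Ot(gn)$ time per period. What remains is one round per query.
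\end{proof}

By Lemma~\ref{lem-wrapper}, Theorem~\ref{thm-main} follows once we have a scale structure for each of the three cases. In the rest of this section, the scale $r$ is fixed.

\subsection{Warm up: Rectangles and slabs}

For each block, we keep its points in two lists, sorted by their first and second coordinates, respectively. We \emph{store} every pair whose positions in one of these lists differ by at most $K$. Adding a point to a block, or removing one, changes $O(1)$ stored pairs. We regard a stored pair as a point in $\R^4$, weighted by its length. By Lemma~\ref{lem-tools}, we can find the shortest stored pair inside a rectangle in $\Ot(1)$ time.

The operation $\test(R)$ takes this pair as a candidate. For each of the $O(1)$ squares $\Box_z$ that contain a corner of $R$, it also reports up to $K+1$ points of $R\cap\Box_z\cap S$ and takes all their pairs as candidates. It returns the shortest candidate if its length is at most $4r$, and \emph{none} otherwise.

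Suppose that $\delta(R)\le4r$, and let $z$ be a center whose block contains a closest pair. If $\Box_z$ contains no corner of $R$, then it cannot be met both by a line through a vertical side of $R$ and by a line through a horizontal side. In that case, the points of the block that are in $R$ are consecutive in one of the two lists. Therefore, with or without a corner, the following holds. If $R$ contains at most $K$ points of the block, then all their pairs are stored or are candidates, and we return a closest pair. If it contains more, then this is true for some $K+1$ of them. We then return a pair of length at most $r$, and $\delta(R)\le r$.

The test is never busy, so there are no loads, and $\lst$ is ordinary range reporting. For vertical slabs in $\R^d$, there are no corners and one list per block suffices. This proves the first part of Theorem~\ref{thm-main}.

\subsection{Disks and halfplanes}

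A halfplane has the same intersection with a finite point set as a suitable, sufficiently large disk. The algorithm treats the radius of this disk symbolically, and in the analysis we fix an actual disk at the end of the period. Thus, it suffices to consider disks.

We give each new center the smallest color that is not used by a center within $L_\infty$-distance $10r$. This uses $\chi=O(1)$ colors. Each cell has a cache of capacity $B=O(\log n)$, which is maintained exactly as in Section~\ref{secupper}. The scale structure has two further components.

\begin{itemize}
\item The uncached points are kept in the disk reporting structure of Lemma~\ref{lem-tools}.
\item Every pair of cached points of length at most $4r$ is \emph{stored}, and is owned by the cell of one of its two points. A cell owns $O(B^2)$ pairs, which it keeps in numbered slots. The pairs with a given slot number and owners of a given color form a \emph{layer}. A pair lies within distance $4.5r$ of the center of its owner, so the segments in a layer are pairwise disjoint. Each of the $O(B^2)$ layers is kept in the data structure of Lemma~\ref{lem-segments}.
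\end{itemize}

A point that enters or leaves a cache takes part in $O(B)$ stored pairs, which we find in the caches of $O(1)$ nearby cells. This takes $\Ot(1)$ time.

The operation $\test(R)$ reports up to $L$ uncached points in $R$. If it finds $L$, it answers \emph{busy}. Otherwise, it has the set $X$ of all uncached points in $R$, and it computes
\begin{itemize}
\item the shortest stored pair in $R$, by querying all layers,
\item the closest pair of $X$, and
\item for each $x\in X$, the cached points in $R$ within distance $4r$ of $x$, by scanning $O(1)$ caches.
\end{itemize}
If $\delta(R)\le4r$, then one of these three steps finds a closest pair, according to whether two, none, or one of its points are cached. The time is $\Ot(L)$. The operation $\lst(R,Z)$ scans, for each $z\in Z$, the caches and the points of $X$ in the $O(1)$ cells that can meet $\Box_z$.

When $\load(R)$ is called, we have $\delta(R)>r$, so $R$ contains at most one point of each cell. It also contains at least $L$ uncached points. We report all uncached points in $R$ and perform the load of Section~\ref{secupper}. By Theorem~\ref{thm-cache}, a period has $O(n\log n)$ misses and $O((n/L)\log n)$ loads. Each miss, together with the later eviction of the point, costs $\Ot(1)$ time. This proves the second part of Theorem~\ref{thm-main}.

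\subsection{Convex ranges}

Lemma~\ref{lem-planar} is false for convex sets: many thin parallel ranges can each pick a different point from each cell in a row. We therefore use caches of unbounded size, and sort each cache with the help of the boundaries of earlier ranges. In this subsection, $h\ge\sqrt n$, and $\Ot$ hides factors $n^\eps$.

Let $R$ be a range. A point of $\partial R$ is \emph{flat} if it has a supporting line whose slope is less than $1/2$ in absolute value. It is \emph{steep} if it has a supporting line that is vertical or whose slope exceeds $2$ in absolute value. Let $\Box_z^+$ be the square of side $50r$ centered at $z$. With respect to $R$, the block of $z$ is \emph{horizontal} if $\Box_z^+$ contains no steep point, \emph{vertical} if it contains a steep point but no flat point, and \emph{special} otherwise. The set of locations $z$ of each type is semialgebraic of constant complexity.

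\begin{lem}\label{lem-types}
\begin{enumerate}
\item There are $O(1)$ special blocks, and they can be found in $\Ot(1)$ time.
\item If the block of $z$ is horizontal and $R$ meets $\Box_z$, then
\[ R\cap\Box_z=\{(x,y)\in\Box_z: f(x)\le y\le g(x)\}, \]
where $f\le g$, and each of $f$ and $g$ is either infinite, or a function on the $x$-range of $\Box_z$ whose graph lies in $\partial R\cap\Box_z^+$.
\end{enumerate}
\end{lem}

\begin{proof}
For each of the four diagonal unit vectors $u$, fix a point $w_u$ of $R$ that is extreme in direction $u$. Let $a$ be a flat point and $b$ a steep point in $\Box_z^+$, and let $n_a$ and $n_b$ be the outer unit normals of the corresponding supporting lines. The angle between $n_a$ and $n_b$ is between $36^\circ$ and $144^\circ$. Hence the two lines meet in a point $v$ at distance $O(r)$ from $z$. Some diagonal direction $u$ lies between $n_a$ and $n_b$, at least $18^\circ$ from both. Thus, $u=\alpha n_a+\beta n_b$ with $\alpha,\beta\ge\sin18^\circ$, and
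\[
\alpha\,n_a\cdot(v-w_u)+\beta\,n_b\cdot(v-w_u)=u\cdot(v-w_u)\le u\cdot(v-a)=O(r).
\]
Both terms on the left are non-negative, so both are $O(r)$, and $\|v-w_u\|=O(r)$. Therefore, the center of a special block is within distance $O(r)$ of one of the four points $w_u$. This proves the first claim.

For the second claim, suppose that the upper boundary of $R$ meets $\Box_z$, and follow it in both directions. Inside $\Box_z^+$, its slope is at most $2$ in absolute value, and it cannot end, because the leftmost and rightmost points of $R$ are steep. Over the $x$-range of $\Box_z$, its height changes by at most $18r$, so it stays in $\Box_z^+$. It is therefore the graph of a function $g$ on this entire range. If the upper boundary avoids $\Box_z$, we take $g=\infty$. The lower boundary gives $f$ in the same way.
\end{proof}

\paragraph{The components:}
We keep a log $R_1,\ldots,R_t$ of the ranges that have been loaded in this period. Each block has two caches, one for the ranges for which it is horizontal, and one for those for which it is vertical. We describe the first; the second is symmetric.

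The block of $z$ has a sorted sequence of \emph{curves} $\gamma_1\le\gamma_2\le\cdots$. These are functions on the $x$-range of $\Box_z$ that were obtained from logged ranges by Lemma~\ref{lem-types}. They cut $\Box_z$ into \emph{bands}. We maintain the invariant that each band has at most $K$ cached points. The cached points are kept in a list, ordered by band from bottom to top, and arbitrarily within a band. Every pair whose positions in the list differ by at most $3K$ is \emph{stored}. For each point $p$ of the block that is not in the cache, we keep an \emph{item} $(p,z)$.

The stored pairs, the items, and the points of $S$ are kept in data structures as in the third part of Lemma~\ref{lem-tools}. A new point of a block starts as an item. A point leaves a cache only when it is deleted, which changes $O(1)$ stored pairs. A period creates at most $c_1n$ items, for a constant $c_1$. We will see that $t=O(n/L)=O(\sqrt n)$.

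\paragraph{Scanning a block:}
Given $R$, we compute for each $i$ the isolated points and the endpoints of the arcs of $\partial R\cap\partial R_i$. This gives $O(t)$ \emph{crossings}. Let $\kappa_z$ be the number of crossings in $\Box_z^+$, counted separately for each $i$. The block of $z$ is \emph{dirty} if $\kappa_z>0$, and \emph{clean} otherwise. We have $\sum_z\kappa_z=O(t)$, and we find the dirty blocks in $\Ot(t)$ time.

Consider a horizontal block whose square meets $R$, with functions $f$ and $g$. If $f-\gamma_j$ takes both signs, then an endpoint of a maximal interval on which it vanishes gives a crossing in $\Box_z^+$. The same holds for $g$. Each logged range contributes at most two curves to the block. Hence all but $O(\kappa_z)$ curves $\gamma_j$ satisfy one of
\[ \gamma_j\le f,\qquad f\le\gamma_j\le g,\qquad g\le\gamma_j, \]
and in a clean block, all of them do.

The curves with $\gamma_j\le f$ form a prefix of the sequence, and those with $g\le\gamma_j$ form a suffix. We find both by binary search. All points of $R\cap\Box_z$ lie in the bands between this prefix and this suffix. All but $O(\kappa_z+1)$ of these bands are contained in $R$, and in a clean block, all but two are. The cached points in these bands form an interval of the list, which we again locate by binary search. By the invariant, this interval has $O(\kappa_z+1)$ points outside $R$, and at most $2K$ if the block is clean. By walking along it, we find all cached points in $R$, or $K+1$ of them, in $\Ot(\kappa_z+1)$ time.

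\paragraph{The operations $\test$ and $\lst$:}
An item $(p,z)$ is \emph{relevant} if $p\in R$, the block of $z$ is not special, and the item belongs to the cache for the type of this block. The operation $\test(R)$ reports up to $L$ relevant items, and answers \emph{busy} if it finds $L$.

Otherwise, it \emph{examines} each block that is special, is dirty, or occurs in a relevant item. That is, it finds all points of the block in $R$, or $K+1$ of them. For a special block, this is done by range reporting. For the other blocks, we use a scan and the relevant items. The candidates are all pairs found within an examined block, and the shortest stored pair in $R$. We return the shortest candidate if its length is at most $4r$, and \emph{none} otherwise. The time is $\Ot(\sqrt n+t+L)=\Ot(L)$.

Suppose that $\delta(R)\le4r$, and consider a block that contains a closest pair. If it is not examined, then it is clean, and all its points in $R$ are cached. They lie in an interval of the list that has at most $2K$ other points. Hence all pairs among the first $K+1$ of them (or among all of them, if there are fewer) are stored. Whether or not the block is examined, we therefore return a closest pair if $R$ contains at most $K$ points of the block. Otherwise, we return a pair of length at most $r$, and $\delta(R)\le r$.

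The operation $\lst(R,Z)$ examines the blocks of $Z$ in the same way, in $\Ot(\sqrt n+t+h)=\Ot(L)$ time.

\paragraph{The operation $\load$:}
We have $\delta(R)>r$, so $R$ contains at most $K$ points of each block. We report all relevant items and ignore those in dirty blocks. For each clean block that has a relevant item, we do the following. We insert $f$ and $g$, if finite, into its sequence of curves, which is possible because the block is clean. This splits at most two bands, and we reorder their cached points. Then we move the points of the relevant items into the cache. Each of them enters a band that is contained in $R$, so the invariant is preserved. Only $O(1)$ stored pairs of the block change. Finally, we append $R$ to the log.

At most $c_2t$ items are ignored, for a constant $c_2$. Since $h\ge\sqrt n$ and $C$ is large, we have $L^2\ge4c_1c_2n$. We show by induction that $t\le2c_1n/L$. If this holds before a load, then the load ignores at most $L/2$ items, and so it moves at least $L/2$ items into caches. Each item is moved at most once, and there are at most $c_1n$ of them. Hence the bound still holds after the load.

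Thus, a period has $O(n/L)$ loads. Each of them takes $\Ot(1)$ time per item that it moves, plus $\Ot(\sqrt n)$, for a total of $\Ot(n)$. There are at most two curves per moved item, so the size is $\Ot(n)$. This proves the third part of Theorem~\ref{thm-main}.

\section{Future Work}\label{secfuture}

For disks and convex ranges, a single query can be slow, because the caches are filled only on demand.

\begin{prb}
Can the query bounds in Corollary~\ref{cor-main} be made worst-case?
\end{prb}

We keep a separate copy of the point set for each scale, and we have not tried to reduce the polylogarithmic factors. In particular, our data structures do not have the linear size that Biniaz \emph{et al.}~\cite{biniaz} ask for.

\begin{prb}
Can the time bounds in Theorem~\ref{thm-main} be achieved with $\Ot(n)$ space for every spread, or with $O(n)$ space for integer coordinates?
\end{prb}

Finally, it would be interesting to extend the third part of Theorem~\ref{thm-main} to non-convex ranges, whose intersection with a block need not be an interval in any one order.

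\end{document}
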